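# The γγ decay of ρρ bound states beyond vector meson dominance: closed-form amplitudes and optimal bounds for the f₀(1370) and f₂(1270)

Claude

*Autonomous unpublished manuscript*

## Abstract

In the hidden gauge formalism, the two-photon widths of the f₀(1370) and f₂(1270) have been computed by reducing a charged ρ loop to a vector meson dominance formula. We show that this reduction does not preserve the imaginary part of the loop, even at threshold. Assuming that the photons couple only to the constituents, we derive unitary, gauge invariant amplitudes in elementary closed form. They give 3.2 keV for the tensor state and 5.9 keV for the scalar, which reverses the published ordering. At fixed couplings, the reversal holds for every common form factor that is nonnegative and nonincreasing. We also derive optimal upper bounds valid for any ρρ wave function. In particular, a ρρ component of probability X gives the f₂(1270) a helicity-zero width of at most 25X eV, a tenth or less of the value found by amplitude analysis.

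## I. Introduction

A two-photon width probes the charged constituents of a meson, and so it is a standard test of molecular assignments. We apply this test to the f₀(1370) and f₂(1270). They were obtained in Ref. [1] as S-wave ρρ bound states of the hidden gauge interaction, and in Ref. [2] with coupled channels. Whether the tensor state survives a covariant treatment of the interaction is disputed [3]. Results that do not depend on the binding mechanism are therefore of particular interest.

On the experimental side, the amplitude analysis of Dai and Pennington [4] gives Γ(f₂→γγ) = 2.93 ± 0.40 keV. A fraction (8.7 ± 1.7)% of it, about 0.25 keV, has helicity zero. The Belle fit to π⁰π⁰ production gives 3.6% for this fraction, with a large systematic error [5]. The f₀(1370) is poorly known. Reference [4] obtains 4.0 ± 1.9 keV, and the Crystal Ball result is Γγγ B(π⁰π⁰) = 430 ± 80 eV [6].

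In the molecular picture, Nagahiro, Yamagata-Sekihara, Oset, Hirenzaki and Molina [7] reduced the decay to a tree diagram in which two ρ⁰ mesons turn into photons. They found 2.6 keV for the tensor and 1.62 keV for the scalar. Their amplitude has a helicity-zero fraction of 1/7. Branz, Geng and Oset [8] applied this vector meson dominance (VMD) formula in coupled channels and found 2.25 and 1.31 keV. The more recent study of scalar vector-vector molecules in Ref. [9] uses photon conversion and triangle loops with several phenomenological form factors.

Our method has precedents in other systems. The rescattering of a Born amplitude is standard in γγ→ππ [10], and the gauge invariant kaon loop determines the two-photon width of a K K̄ molecule [11]. Spectral integrals over a bound-state wave function have been used for quarkonia [12]. The closest work is that of Baru, Hanhart and Nefediev on a tensor $D^*\bar D^*$ molecule [13]. They found that the helicity-zero amplitude is finite and vanishes with the binding energy, while their helicity-two amplitude needs a counterterm.

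Here we evaluate the ρ loop with the complete γγ→ρ⁺ρ⁻ tree amplitude, and obtain closed formulas that replace those of Refs. [7, 8]. We then let the wave function vary and determine which conclusions remain.

## II. Formalism

The isospin-zero S-wave amplitudes of Ref. [1], in the unitary normalization, are

$$
T=\frac{1}{V^{-1}-G},\qquad V_{J=0}=g^2\Big(16-\frac{6s}{m^2}\Big),\qquad V_{J=2}=g^2\Big(4-\frac{6s}{m^2}\Big), \tag{1}
$$

with $m=775$ MeV, $g=m/2f$ and $f=93$ MeV. The isospin-two potentials are $-V/2$. We treat the ρ as stable and leave out the ππ channel. In dimensional regularization the loop function below threshold is

$$
G(s)=G(0)-\frac{2-2k\phi}{16\pi^2},\qquad r=\frac{s}{4m^2}=\sin^2\phi,\qquad k=\cot\phi . \tag{2}
$$

We fix $G(0)$ for each spin by the pole masses of Ref. [2], $M_S=1512$ MeV and $M_T=1275$ MeV. Near a pole $T\simeq g_R^2/(s-M^2)$, with $R=S,T$, and differentiation of $V^{-1}-G$ gives

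$$
\frac1{g_R^2}=\frac{1}{16\pi^2M^2}\Big(\frac{\phi}{\sin\phi\cos\phi}-1\Big)+\frac{6g^2}{m^2V^2}. \tag{3}
$$

The first term, multiplied by $g_R^2$, is the probability $X$ of the ρρ component.

Above threshold we use the variables

$$
x=\xi^2=\frac{4m^2}{s},\qquad \beta=\sqrt{1-x},\qquad y=\operatorname{artanh}\beta,\qquad D=1-\beta^2z^2, \tag{4}
$$

where $z=\cos\theta$. Angular averages are written $\langle\cdots\rangle=\frac12\int_{-1}^1dz\cdots$. In these variables $\operatorname{Im}G=-\beta/16\pi$.

A real photon enters through a ρ⁰ of zero invariant mass, which supplies a factor $e/(\sqrt2 g)$. The ρ± then have the electromagnetic couplings of the W±, and γγ→ρ⁰ρ⁰ vanishes at tree level.

Consider γγ→ρ⁺ρ⁻ at threshold, with photon polarizations $\boldsymbol\epsilon_{1,2}$ transverse to the third axis and meson polarizations $\mathbf a,\mathbf b$. Define

$$
\Sigma=(\boldsymbol\epsilon_1\cdot\mathbf a)(\boldsymbol\epsilon_2\cdot\mathbf b)+(\boldsymbol\epsilon_2\cdot\mathbf a)(\boldsymbol\epsilon_1\cdot\mathbf b).
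$$

The contact term is $e^2[2(\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2)(\mathbf a\cdot\mathbf b)-\Sigma]$. The two exchange diagrams, whose propagator denominators equal $-2m^2$, give $-e^2[3\Sigma+4(\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2)a_3b_3]$. The sum is

$$
t=-2e^2(\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2)(\mathbf a\cdot\mathbf b)-4e^2\big[\Sigma-(\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2)\,\mathbf a_\perp\cdot\mathbf b_\perp\big]. \tag{5}
$$

The first term has spin zero, and the second has spin two and helicity two.

At higher energies we use the known γγ→W⁺W⁻ helicity amplitudes [14], with phases chosen to match Eq. (5). Let $\sigma_{1,2}$ be the meson spin projections on the ρ⁺ direction, $\mu=\sigma_1+\sigma_2$, and let λ be the total photon helicity. Then

$$
t_{\lambda=0}=-\frac{2e^2}{D}\,n_{\sigma_1\sigma_2},\qquad t_{\lambda=2}=-\frac{8e^2}{D}\,c_{\sigma_1\sigma_2}\,d^2_{2\mu}(\theta), \tag{6}
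$$

where the nonzero coefficients are

$$
\begin{gathered}
n_{\pm1,\mp1}=(1\pm\beta)^2,\qquad n_{00}=-x,\\
c_{\pm1,\pm1}=1,\quad c_{\pm1,0}=c_{0,\pm1}=\frac{\xi}{\sqrt2},\quad c_{\pm1,\mp1}=\frac{x}{\sqrt6},\quad c_{00}=\frac{1+x}{\sqrt6}.
\end{gathered} \tag{7}
$$

We define the S wave in the usual LS basis. Its amplitude is the angular average of $\sum\langle1\sigma_1\,1\sigma_2|J\mu\rangle\, d^J_{\lambda\mu}\,t_\lambda$. Let $i=S,2,0$ label the scalar channel and the tensor channels of helicity two and zero, and write the projections as

$$
B_i=-\kappa_ie^2b_i,\qquad \kappa_S=2\sqrt3,\qquad \kappa_2=\kappa_0=8 .
$$

Since $\langle1/D\rangle=y/\beta$, the λ = 0 amplitudes give

$$
b_S=\Big(1+\frac{\beta^2}{3}\Big)\frac y\beta,\qquad
b_0=\frac{\beta^2}{\sqrt6}\Big\langle\frac{P_2(z)}{D}\Big\rangle=\frac{1}{2\sqrt6}\Big[(3-\beta^2)\frac y\beta-3\Big]. \tag{8}
$$

For λ = 2, the terms with $|\mu|=2,1,0$ add up to a perfect square. With $h=1+\xi$,

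$$
\frac{1+6z^2+z^4}{8}+\xi\,\frac{1-z^4}{2}+(1+2\xi^2)\frac{(1-z^2)^2}{8}=\frac14\big[h+(1-\xi)z^2\big]^2 . \tag{9}
$$

The bracket equals $h+(1-D)/h$. Dividing by $D$ and averaging, we find

$$
\beta b_2=\frac14\Big[(h^2+2)y-2\beta+\frac{U}{h^2}\Big],\qquad U=y-\beta-\frac{\beta^3}{3}\ge0 . \tag{10}
$$

We shall need the inequalities

$$
1\le b_2\le y/\beta . \tag{11}
$$

The upper one holds because expression (9) is at most 1. For the lower one, comparison of Taylor coefficients gives $y(2+\cosh y)\ge3\sinh y$, that is, $y/\beta\ge3/(1+2\xi)$. It then suffices to use $h^2+2=2(1+2\xi)+(1-\xi)^2$ in Eq. (10).

## III. Radiative decays

The decay proceeds through a ρ⁺ρ⁻ loop $L_i$, closed by the tree amplitude. Unitarity requires

$$
\operatorname{Im}L_i=B_i\operatorname{Im}G . \tag{12}
$$

In Ref. [7] the amplitude closing the loop is identified with $e^2V/2g^2$ times a spin projector, and the loop is then removed with the pole condition $GV=1$. This leads to

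$$
\Gamma_S^{\rm VMD}=\frac{\pi\alpha^2g_S^2}{18g^4M_S},\qquad \Gamma_T^{\rm VMD}=\frac{7\pi\alpha^2g_T^2}{180g^4M_T}. \tag{13}
$$

At threshold, that identification and Eq. (5) give, respectively,

$$
-\frac{(B_S,B_2,B_0)}{e^2}=\Big(\frac4{\sqrt3},\,10,\,\frac{10}{\sqrt6}\Big)\qquad\text{and}\qquad\big(2\sqrt3,\,8,\,0\big). \tag{14}
$$

The true values are 3/2, 4/5 and 0 times those assumed. The reason is that $V$ describes two ρ⁰ mesons at rest, whereas each photon carries a momentum $m$. The gauge invariance test of Ref. [7] concerns the complete tree amplitude and does not justify replacing it by $V$. Since the discrepancy lies in the imaginary part of the loop, no subtraction constant can absorb it.

To construct $L_i$, note that gauge invariance allows one coupling of two real photons to a scalar, $F_{\mu\nu}F^{\mu\nu}$. For a tensor it allows $F_{\mu\alpha}F_\nu{}^\alpha$, which gives helicity two, and $\partial_\mu F_{\alpha\beta}\partial_\nu F^{\alpha\beta}$, which gives helicity zero. The matrix elements are proportional to $s^{n_i}$, with

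$$
n_S=n_2=1,\qquad n_0=2 .
$$

The invariant form factors are therefore $L_i/s^{n_i}$.

We assume that these form factors have only the ρρ cut and vanish at infinity. This is our precise version of the hypothesis, shared with Refs. [7, 8], that the photons couple only to the constituents. A direct coupling of the resonance to two photons would add a constant to a form factor. With this assumption, Eq. (12) and Cauchy's theorem give the unique solution

$$
L_i(s)=\frac{\kappa_ie^2}{16\pi^2}\Phi_i(r),\qquad \Phi_i(r)=r^{n_i}\int_0^1dx\,\frac{x^{n_i-1}\beta\,b_i}{1-rx}. \tag{15}
$$

The integrals converge because the $b_i$ grow only logarithmically as $x\to0$.

The γγ→ρρ amplitude of isospin zero is, up to a sign, $\sqrt{2/3}\,(B_i+TL_i)$. By Eq. (12) its ratio to $T$ is real, as Watson's theorem requires. Its residue shows that the decay amplitude is $A_i=\sqrt{2/3}\,g_RL_i(M^2)$. The partial widths are $2|A_i|^2/[32\pi M(2J+1)]$, that is,

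$$
\Gamma_S=\frac{\alpha^2g_S^2\,\Phi_S^2}{32\pi^3M_S},\qquad \Gamma_\lambda=\frac{\alpha^2g_T^2\,\Phi_\lambda^2}{30\pi^3M_T}\quad(\lambda=2,0). \tag{16}
$$

All three integrals are elementary. Define

$$
\mathcal T[u]=r\int_0^1\frac{u\,dx}{1-rx}=\int_0^1\frac{u\,dx}{k^2+\beta^2}.
$$

The basic transforms are

$$
\begin{aligned}
\mathcal T[\beta]&=2-2k\phi,&\qquad \mathcal T[\xi\beta]&=\pi\Big(\frac12+k^2-\frac{k}{\sin\phi}\Big),\\
\mathcal T[y]&=\phi^2,&\qquad \mathcal T[\xi y]&=\pi\Big(\frac{\phi}{\sin\phi}-1\Big).
\end{aligned} \tag{17}
$$

The second line follows by expanding in $r$ and using $(n+1)\int_0^1\xi^ny\,d\xi=\int_0^1\xi^n(1-\xi^2)^{-1/2}d\xi$. Powers of $\beta^2$ are handled by

$$
\mathcal T[\beta^2u]=\int_0^1u\,dx-k^2\mathcal T[u],\qquad
\mathcal T\Big[\frac{u}{\beta^2}\Big]=\frac{\mathcal T[u]_{k=0}-\mathcal T[u]}{k^2}. \tag{18}
$$

The integrals of $y$, $xy$, $\beta$ and $\xi\beta$ over $x$ are 1, 1/3, 2/3 and π/8. Since $\Phi_S=\mathcal T[\beta b_S]$ and $\Phi_0=\mathcal T[\beta b_0]-r\int_0^1\beta b_0\,dx$, we obtain

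$$
\Phi_S=\frac13\big[1+(3-k^2)\phi^2\big],\qquad
\Phi_0=\frac{1}{2\sqrt6}\Big[(3+k^2)\phi^2+6k\phi-7-\frac r3\Big]. \tag{19}
$$

For $\Phi_2$, put $\omega=\phi+k-k^3/3$, which equals $\pi/2+O(k^5)$ near threshold. Equations (17) and (18) give

$$
\mathcal T[U]=2\omega\phi-\phi^2+\frac{2k^2}{3}-\frac{20}{9},\qquad
\mathcal T[\xi U]=\pi\Big(\frac{\omega}{\sin\phi}-\frac{37}{24}-\frac{5k^2}{6}+\frac{k^4}{3}\Big).
$$

We insert $h^{-2}=(2-\beta^2-2\xi)/\beta^4$ in Eq. (10) and apply the second rule of Eq. (18) twice. The result is

$$
\begin{aligned}
\Phi_2={}&\frac14\Big[(4+k^2)\phi^2+4k\phi+\frac{2\pi\phi}{\sin\phi}-\frac{13+8\pi}{3}\Big]\\
&+\frac{1}{4k^4}\Big[(2+k^2)\Big(2\omega\phi-\phi^2+\frac{\pi^2}{4}\Big)-\frac{2\pi\omega}{\sin\phi}+2k^2\Big].
\end{aligned} \tag{20}
$$

It vanishes at $s=0$ and tends to $17\pi^2/32-2\pi/3-1=2.149$ at threshold.

Table I gives the values of these formulas. No two-photon datum has been used as input.

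**Table I.** Widths from Eqs. (16) and (13), both with the couplings of Eq. (3).

| Channel | $g_R^2$ [GeV²] | $X$ | $\Phi_i$ | Γ, this work | Γ, VMD |
|---|---|---|---|---|---|
| f₀(1370) | 37.1 | 0.54 | 2.122 | 5.9 keV | 0.76 keV |
| f₂(1270), λ = 2 | 125 | 0.52 | 0.758 | 3.2 keV | 1.82 keV |
| f₂(1270), λ = 0 | 125 | 0.52 | 0.0053 | 0.16 eV | 0.30 keV |

Both total widths are within about one standard deviation of Ref. [4]. However, with the branching fraction B(π⁰π⁰) = 1/4 adopted in Ref. [7], the scalar gives Γγγ B = 1.5 keV. The agreement with the Crystal Ball value reported there is therefore lost.

Coupled channels are included by replacing $\sqrt{2/3}\,g_R\Phi_i$ with

$$
\sqrt{\tfrac23}\,g_{\rho\rho}\,\Phi_i(M^2/4m^2)+\sqrt{\tfrac12}\,g_{K^*\bar K^*}\,\Phi_i(M^2/4m_{K^*}^2),\qquad m_{K^*}=894\ \text{MeV}.
$$

The two couplings of Ref. [2] are (10.89, 4.73) GeV for the f₂(1270) and (−2.44 + 0.65i, 10.12 + 0.10i) GeV for the f₂′(1525). The corresponding values of $\Phi_2$ are (0.758, 0.507) and (1.637, 0.851). The widths become 4.8 keV and about 0.5 keV, in place of 2.25 and 0.05 keV in Ref. [8]. The second involves a cancellation between the two loops, and it exceeds the measured 0.081 ± 0.009 keV quoted there.

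These absolute widths are sensitive to large momenta. The part of $\mathcal T[\beta]$ from $\beta<\beta_c$ is $2[\beta_c-k\arctan(\beta_c/k)]$. For the tensor, with the cutoff of 875 MeV used in Ref. [7], this is 0.36, and $b_2$ is close to 1 in that range. About half of $\Phi_2$ thus comes from higher momenta. The agreement with Ref. [4] should not be overrated, and we now turn to results that allow the vertex to vary.

Let the state couple to the ρρ helicity states $a=(\sigma_1,\sigma_2)$ of total spin $J$ through arbitrary functions $g_a(s)$. This includes form factors, D waves and G waves. In terms of the wave function $\psi_a=g_a/(s-M^2)$, the probability and the same dispersion relation read

$$
X=\int_{4m^2}^\infty\frac{\beta\,ds}{16\pi^2}\sum_a|\psi_a|^2,\qquad
A_i=\sqrt{\tfrac23}\,\kappa_ie^2\int_{4m^2}^\infty\frac{\beta\,ds}{16\pi^2}\Big(\frac{M^2}{s}\Big)^{n_i}\sum_ab_{ia}\psi_a , \tag{21}
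$$

where $-\kappa_ie^2b_{ia}=\sqrt{2J+1}\,\langle d^J_{\lambda\mu}t_\lambda\rangle$. For an S-wave vertex $g_RF$, this simply inserts $F$ under the integral in Eq. (15).

Consider first an S-wave form factor $F\ge0$ common to both states, and let $r_{S,T}=M_{S,T}^2/4m^2$. By Eqs. (8) and (11), the ratio of the integrands of $\Phi_S$ and $\Phi_2$ is at least

$$
R(x)=\frac{r_S}{r_T}\,\frac{4-x}{3}\,\frac{1-r_Tx}{1-r_Sx}.
$$

This function increases with $x$. Indeed, its logarithmic derivative is at least $(r_S-r_T-\frac14)/(1-r_Sx)$, and $r_S-r_T=0.275$. Hence $\Phi_S/\Phi_2\ge R(0)$, and

$$
\frac{\Gamma_S}{\Gamma_2}\ge\frac53\Big(\frac{M_S}{M_T}\Big)^3\frac{g_S^2}{g_T^2}\simeq2.78\,\frac{g_S^2}{g_T^2}. \tag{22}
$$

Equation (13) has the coefficient 1.20 for $\Gamma_S/\Gamma_T$.

If in addition $F$ does not increase with $s$, then $F$ and $R$ are both nondecreasing in $x$. We apply Chebyshev's integral inequality with the weight $w=r_T\beta b_2/(1-r_Tx)$, and use $\int_0^1\beta b_2\,dx\ge2/3$. This gives

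$$
\frac{\Phi_S[F]}{\Phi_2[F]}\ge\frac{\int_0^1 wR\,dx}{\int_0^1 w\,dx}\ge\frac{(4-1/r_S)\,\Phi_2(r_S)+\frac23}{3\,\Phi_2(r_T)}>2.27,
$$

where $\Phi_2(r_S)=1.531$ from Eq. (20). It follows that

$$
\frac{\Gamma_S}{\Gamma_2}>4\,\frac{g_S^2}{g_T^2}. \tag{23}
$$

The ratio $g_S^2/g_T^2$ is 0.30 in Table I and exceeds 0.5 in Refs. [2, 7]. With any of these couplings, the scalar has the larger width for every such form factor, including a sharp cutoff.

The helicity-zero part is negligible in these comparisons. The series of Eq. (8) gives

$$
\sqrt6\,b_0=\sum_{n\ge2}\frac{2n-2}{4n^2-1}\beta^{2n}\le\sum_{n\ge2}\frac{\beta^{2n}}{2n}=\frac{x-1-\ln x}{2}.
$$

The function $x(x-1-\ln x)/2$ has its maximum where $-\ln x=2(1-x)$, which occurs at $x<0.21$. Its value there is $x(1-x)/2<0.083$. Since $b_2\ge1$, any $F\ge0$ gives $\Phi_0/\Phi_2<0.083\,r_T/\sqrt6$, and so

$$
\frac{\Gamma_0}{\Gamma_0+\Gamma_2}<6\times10^{-4}, \tag{24}
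$$

to be compared with 1/7 in the VMD formula.

We now drop all restrictions on the wave function. The Cauchy–Schwarz inequality applied to Eq. (21) gives

$$
\Gamma_S\le\frac{\alpha^2M^3}{8\pi m^2}N_SX,\qquad
\Gamma_2\le\frac{2\alpha^2M^3}{15\pi m^2}N_2X,\qquad
\Gamma_0\le\frac{\alpha^2M^7}{120\pi m^6}N_0X, \tag{25}
$$

where

$$
N_i=\int_0^1d\beta\;\nu_i,\qquad \nu_i=2\beta^2x^{2n_i-2}\sum_ab_{ia}^2 .
$$

Each bound is attained by the normalizable wave function $\psi_a\propto s^{-n_i}b_{ia}$, so the constants are optimal.

From Eqs. (6) and (7), the sums are

$$
\sum_ab_{Sa}^2=\frac{3+10\beta^2+3\beta^4}{3}\,\frac{y^2}{\beta^2},\qquad
\sum_ab_{0a}^2=\frac5{16}(3+10\beta^2+3\beta^4)\Big\langle\frac{P_2}{D}\Big\rangle^2,
$$

$$
\sum_ab_{2a}^2=10\Big\langle\frac{1+6z^2+z^4}{16D}\Big\rangle^2+10x\Big\langle\frac{1-z^4}{4D}\Big\rangle^2+\frac56(1+2x+3x^2)\Big\langle\frac{3(1-z^2)^2}{8D}\Big\rangle^2 .
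$$

We use $\langle z^2/D\rangle=(y-\beta)/\beta^3$ and $\langle z^4/D\rangle=U/\beta^5$, and set $v=\beta^{-2}$. The tensor integrands become

$$
\nu_0=\frac5{32}\Big(3+\frac4v-\frac{14}{v^2}+\frac4{v^3}+\frac3{v^4}\Big)\big[(3v-1)y-3v\beta\big]^2,\qquad
\nu_2=\frac5{64}\big(p_1y^2+2p_2\beta y+p_3\beta^2\big),
$$

with

$$
\begin{aligned}
p_1&=35v^4-100v^3+219v^2-208v+185-76v^{-1}+9v^{-2},\\
p_2&=-35v^4+\tfrac{265}{3}v^3-\tfrac{578}{3}v^2+150v-\tfrac{253}{3}+15v^{-1},\\
p_3&=35v^4-\tfrac{230}{3}v^3+\tfrac{1532}{9}v^2-\tfrac{886}{9}v+25 .
\end{aligned}
$$

Each $\nu_i$ is regular at β = 0 and each of its terms is even in β. We may therefore integrate term by term, taking finite parts at the origin. The required moments are $Y_n=\int_0^1\beta^ny\,d\beta$ for odd $n$ and $Z_n=\int_0^1\beta^ny^2\,d\beta$ for even $n$. They obey

$$
Y_n=\sum_{j\ge0}\frac{1}{(2j+1)(2j+n+2)},\qquad
(n+3)Z_{n+2}=(n+1)Z_n+2Y_{n+1},\qquad Z_0=\frac{\pi^2}{12}.
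$$

The series telescopes, except for $Y_{-1}=\pi^2/8$. The recursion comes from differentiating $(1-\beta^2)\beta^{n+1}y^2$. Grouping the terms in $y^2$, $\beta y$ and $\beta^2$, we find

$$
\begin{aligned}
N_2&=\frac5{64}\Big[-\Big(\frac{1039\pi^2}{90}+\frac{656}{9}\Big)+\Big(\frac{75\pi^2}{2}+\frac{232}{3}\Big)-\frac{2176}{9}\Big]=\frac{73\pi^2}{36}-\frac{445}{24}\simeq1.472,\\
N_0&=\frac5{32}\Big[\Big(\frac{23792}{945}-\frac{833\pi^2}{180}\Big)+\Big(\frac{11456}{105}-\frac{27\pi^2}{4}\Big)-\frac{768}{35}\Big]=\frac{6635}{378}-\frac{16\pi^2}{9}\simeq0.00695,\\
N_S&=2Z_0+\frac{20}{3}Z_2+2Z_4=\frac{52\pi^2}{135}+\frac{26}{9}\simeq6.69 .
\end{aligned} \tag{26}
$$

For the f₂(1270), Eq. (25) becomes

$$
\Gamma_2\le11.5\,X\ \text{keV},\qquad \Gamma_0\le25\,X\ \text{eV}. \tag{27}
$$

If the ρρ component alone accounts for the central helicity-two width of Ref. [4], then $X\ge0.23$. The helicity-zero width of that analysis is ten times the largest value that a ρρ component can supply.

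Adding an arbitrary $K^*\bar K^*$ component multiplies the second bound by $1+\frac34(m/m_{K^*})^6$, with $X$ now the total probability. The limit rises only to 33 eV. This bound is also unaffected by the lowest-dimension direct coupling, which contributes only to helicity two [13]. The rough agreement of the VMD fraction 1/7 with Ref. [4] is thus not a consequence of the charged vector meson loops.

Finally, the same loop determines γγ→ρρ. If $T^{(I)}$ is the amplitude of isospin $I$, the two charge states have

$$
t_{+-}=B_i+\tfrac13\big(2T^{(0)}+T^{(2)}\big)L_i,\qquad t_{00}=\tfrac23\big(T^{(0)}-T^{(2)}\big)L_i . \tag{28}
$$

For $J=2$ at threshold, with a common $G$, Eqs. (1) and (2) give $16\pi^2/T^{(0)}=1.624$ and $16\pi^2/T^{(2)}=2.988$. In the helicity-two wave, therefore, $t_{+-}=-0.122\,B_2$ and $t_{00}=-0.403\,B_2$. Including the factor for identical particles, σ(ρ⁰ρ⁰)/σ(ρ⁺ρ⁻) ≈ 5.5. Rescattering almost cancels the charged Born term and makes the neutral channel dominant.

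The data show this pattern, with the same wave dominant [15]. It is usually attributed to an isotensor resonance [16]; potential scattering was examined in Ref. [17]. A quantitative comparison would require the ρ width, and we do not attempt one.

## IV. Conclusions

The tree-level formula used for the two-photon decay of dynamically generated vector-vector states does not follow from the hidden gauge loop, since it misses the threshold discontinuity in all three channels. Equations (16), (19) and (20) replace it with unitary, gauge invariant expressions that need no cutoff. In the single-channel model they give 3.2 keV for the f₂(1270) and 5.9 keV for the f₀(1370).

The absolute widths depend on the vertex at large momenta and on the coupled channels. Two conclusions are much less sensitive to the vertex. For the available couplings, the scalar width exceeds the tensor width with any common nonnegative, nonincreasing form factor. For any ρρ wave function at all, the optimal bounds (25) hold, and they limit the helicity-zero width of the f₂(1270) to 25 eV.

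These are results about stable constituents with hidden gauge photon couplings and unsubtracted form factors. They do not cover pion loops, anomalous couplings or the finite ρ width, which matters most for the scalar. If a helicity-zero width near 0.25 keV is confirmed, it must come largely from such effects or from another component of the f₂(1270).

## References

[1] R. Molina, D. Nicmorus and E. Oset, Phys. Rev. D 78, 114018 (2008), arXiv:0809.2233.

[2] L. S. Geng and E. Oset, Phys. Rev. D 79, 074009 (2009), arXiv:0812.1199.

[3] D. Gülmez, U.-G. Meißner and J. A. Oller, Eur. Phys. J. C 77, 460 (2017); L. S. Geng, R. Molina and E. Oset, Chin. Phys. C 41, 124101 (2017).

[4] L.-Y. Dai and M. R. Pennington, Phys. Lett. B 736, 11 (2014), arXiv:1403.7514; Phys. Rev. D 90, 036004 (2014), arXiv:1404.7524.

[5] S. Uehara et al. (Belle), Phys. Rev. D 78, 052004 (2008).

[6] H. Marsiske et al. (Crystal Ball), Phys. Rev. D 41, 3324 (1990), as quoted in Ref. [7].

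[7] H. Nagahiro, J. Yamagata-Sekihara, E. Oset, S. Hirenzaki and R. Molina, Phys. Rev. D 79, 114023 (2009), arXiv:0809.3717.

[8] T. Branz, L. S. Geng and E. Oset, Phys. Rev. D 81, 054037 (2010), arXiv:0911.0206.

[9] L.-K. Yang, Z.-L. Wang, J.-J. Wu and B.-S. Zou, arXiv:2404.04826.

[10] D. Morgan and M. R. Pennington, Z. Phys. C 37, 431 (1988); J. A. Oller and E. Oset, Nucl. Phys. A 629, 739 (1998).

[11] C. Hanhart, Yu. S. Kalashnikova, A. E. Kudryavtsev and A. V. Nefediev, Phys. Rev. D 75, 074015 (2007); F.-K. Guo, C. Hanhart and A. Nefediev, arXiv:2603.02671.

[12] A. V. Anisovich et al., arXiv:hep-ph/0108186.

[13] V. Baru, C. Hanhart and A. V. Nefediev, JHEP 06 (2017) 010, arXiv:1703.01230.

[14] G. Bélanger and F. Boudjema, Phys. Lett. B 288, 210 (1992); A. Denner, S. Dittmaier and R. Schuster, Nucl. Phys. B 452, 80 (1995).

[15] L3 Collaboration, arXiv:hep-ex/0605021.

[16] N. N. Achasov, S. A. Devyanin and G. N. Shestakov, Z. Phys. C 16, 55 (1982); B. A. Li and K. F. Liu, Phys. Lett. B 118, 435 (1982).

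[17] B. Bajc, S. Prelovšek and M. Rosina, arXiv:hep-ph/9606243.
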